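# An exact hadronic sum rule for the Polyakov loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the hadron resonance gas model the Polyakov loop is a Boltzmann sum over hadrons with one static quark. That formula neglects hadronic interactions and has no error estimate. We prove an infinite-volume version with all interactions included. In each flavor sector $q$,
$$L_q(T)=\tfrac12\sum_{\Delta_\alpha<E}g_\alpha e^{-\Delta_\alpha/T}+O(e^{-E/T}),$$
where the sum runs over stable hadrons and $E$ is any energy below the scattering threshold of the sector. Above threshold the sum continues, to every exponential order, as a signed density of states. The inputs are a positive transfer matrix and exponential bounds on the thermal pressure and on finite-size effects. For physical quark masses these bounds are assumptions. For strongly coupled lattice QCD with heavy Wilson quarks we prove them. There we obtain the 12 lowest mesons and 42 lowest baryons of the model, and a negative weight in an exotic sector. Using standard scattering theory, we also give the first correction in physical QCD.

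*Introduction.*—The free energy of a static color charge in hot QCD is measured by the Polyakov loop [1], $L(T)=\langle{\rm tr}\,\Omega\rangle$, where $\Omega$ is the Wilson line around the thermal circle. At low temperature the charge is screened by binding to dynamical quarks. Megías, Ruiz Arriola and Salcedo [2] made this quantitative through the sum rule
$$L(T)\approx\frac12\sum_\alpha g_\alpha e^{-\Delta_\alpha/T}.\tag{1}$$
Here $\Delta_\alpha$ is the mass of a hadron with one heavy quark, less the mass of that quark, and $g_\alpha$ is its degeneracy. They obtained Eq. (1) by neglecting hadronic interactions, so that the hadron gas cancels in a ratio of partition functions. They also proposed resolving $L$ by flavor.

Equation (1) has since been extended to other representations and to correlators [3], and compared with better lattice data [4–6]. Bazavov and Petreczky [4] found agreement up to about 140 MeV and failure above it. These works all use a free gas, so a discrepancy may be due either to missing states or to the approximation.

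Two kinds of result go beyond the model. Lüscher and Weisz [7] derived an exact expansion with integer weights for Polyakov loop correlators in a finite box. It is obtained by expanding around an almost empty box, and does not apply when the volume is sent to infinity first. Langelage and Philipsen [8] recovered the resonance gas pressure from the leading orders of the strong-coupling series, a regime where the existence of hadrons can be proved [9]. We know of no earlier bound on the error of Eq. (1) in infinite volume.

Here we derive such a bound, and the representation that replaces Eq. (1) above threshold. The idea is that weak control of finite-size effects, combined with the reality of the spectrum, forces the cancellation of the hadron gas at every energy.

*Polyakov loop and finite-volume spectrum.*—We use lattice units, a periodic box $\ell^3$ and $N=1/T$ time slices. We require a positive transfer matrix $e^{-H}$ that conserves the quark numbers $q=(q_f)$. For the Wilson action with gauge coupling $\beta>0$ and hopping parameters $0<\kappa_f<1/6$, its existence is a theorem [10].

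All energies are measured from the vacuum. Let $(\varepsilon_i,q_i)$ label the other states without a source, and $(\Delta_a,q_a)$ the states with one spinless static quark. At imaginary chemical potentials $i\theta_fT$ the loop is a ratio of traces [2,7],
$$L_\ell(N,\theta)=\frac{\sum_a e^{i\theta\cdot q_a-N\Delta_a}}{Z_\ell(N,\theta)},\qquad Z_\ell=1+X_\ell,\qquad X_\ell=\sum_i e^{i\theta\cdot q_i-N\varepsilon_i}.\tag{2}$$
Its flavor components are
$$L_{\ell,q}(N)=\int\frac{d^{N_f}\theta}{(2\pi)^{N_f}}\,e^{-i\theta\cdot q}L_\ell(N,\theta).\tag{3}$$

We assume that there are positive constants $A,c$ and positive integers $N_0,\ell_0$ such that, for all $N\ge N_0$, $\ell\ge\ell_0$ and real $\theta$,
$$\log Z_\ell(N,0)\le A\ell^3e^{-cN},\tag{H1}$$
$$|L_\ell(N,\theta)|\le e^{AN},\qquad |L_{\ell+1}(N,\theta)-L_\ell(N,\theta)|\le e^{AN-c\ell}.\tag{H2}$$
Condition (H1) says that the thermal pressure is exponentially small. Condition (H2) says the same of finite-size effects, and allows a prefactor that grows exponentially with $1/T$. This is the expected behavior of a cold massive phase [11]. Neither condition restricts the strength of hadronic interactions or assumes that static hadrons exist.

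By (H2) the limit $L_q=\lim_{\ell\to\infty}L_{\ell,q}$ exists. Everything in this section and the next also holds with the label $q$ dropped, that is, for the ordinary loop at $\theta=0$. In that case (H2) is needed only at $\theta=0$.

Taking $N\to\infty$ in (H1) and (H2) gives
$$\varepsilon_i\ge c,\qquad \Delta_a\ge-A.\tag{4}$$
In particular the vacuum is unique, and hence neutral by charge conjugation, as Eq. (2) presumes.

Let $b$ be the least integer $\ge N_0$ with $A\ell^3e^{-cb}\le\log\frac32$. Then $b=O(\log\ell)$, and $|X_\ell|\le\frac12$ for $N\ge b$. For such $N$ we expand the denominator of Eq. (2):
$$L_{\ell,q}(N)=\sum_{j:\,q_j=q}s_je^{-NE_j}.\tag{5}$$
Here $j=(a;i_1,\dots,i_k)$ with $k\ge0$, and
$$s_j=(-1)^k,\qquad E_j=\Delta_a+\varepsilon_{i_1}+\dots+\varepsilon_{i_k},\qquad q_j=q_a+q_{i_1}+\dots+q_{i_k}.$$
The series converges absolutely, since
$$\sum_je^{-bE_j}=L_\ell(b,0)\,\frac{1+X_\ell(b,0)}{1-X_\ell(b,0)}\le3e^{Ab}.\tag{6}$$

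Define the signed density of states and the threshold by
$$\nu_{\ell,q}=\sum_{j:\,q_j=q}s_j\delta_{E_j},\qquad E_q^{\rm th}=\liminf_{\ell\to\infty}\ \inf\{E_j:\ q_j=q,\ k\ge1\},\tag{7}$$
where $\delta_E$ is a unit point mass. Thus $E_q^{\rm th}$ is the least energy of a static state accompanied by ordinary hadrons, with total flavor $q$.

One cannot let $\ell\to\infty$ in Eq. (5). At fixed $T$ the condition $N\ge b$ eventually fails, and the number of terms in a fixed energy window grows like a power of the volume.

*The sum rule in infinite volume.*—To get around this, consider the generating function
$$G_\ell(w)=\sum_{N\ge N_0}L_{\ell,q}(N)e^{Nw},\qquad w=x+iy.\tag{8}$$
It has period $2\pi i$ and converges for $x<-A$. Inserting Eq. (5) gives
$$G_\ell(w)=\sum_{N_0\le N<b}L_{\ell,q}(N)e^{Nw}+\sum_{j:\,q_j=q}s_j\frac{e^{b(w-E_j)}}{1-e^{w-E_j}}.\tag{9}$$
By Eq. (6), this continues $G_\ell$ meromorphically to the whole strip $|y|\le\pi$. The poles are real, and term $j$ has residue $-s_j$ at $E_j$.

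Put $x_-=-A-1$ and fix any $x_+>1$. The constants $C,p,c'$ below depend only on $x_+$ and on the constants in (H1) and (H2). For $t\ge0$ one has $|1-te^{iy}|\ge|\sin(y/2)|$. Hence, for $x\le x_+$,
$$|G_\ell(w)|\le\Big(b+\frac{3}{|\sin(y/2)|}\Big)e^{(A+x_+)b}\le\frac{C\ell^p}{|\sin(y/2)|}.\tag{10}$$
The difference $D_\ell=G_{\ell+1}-G_\ell$ obeys a bound of the same form. On the line $x=x_-$, (H2) gives the much better bound $|D_\ell|\le e^{-c\ell}$.

We interpolate between these bounds by the classical two-constants argument. For $0<\eta\le\pi/2$, take the rectangle $x_-\le x\le x_+$, $\eta\le y\le\eta+\pi$. On it $\sin(y/2)\ge\eta/\pi$, so $|D_\ell|\le C\ell^p/\eta$, and we may take this bound to exceed 1. The harmonic function
$$u(x,y)=\sin(y-\eta)\,\frac{\sinh(x_+-x)}{\sinh(x_+-x_-)}$$
is at most 1 on the left side and vanishes on the other three. The subharmonic function $\log|D_\ell|+c\ell u$ is therefore at most $\log(C\ell^p/\eta)$ on the boundary, and hence inside.

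At $y=2\eta$ and $x\le x_+-1$ we have $cu\ge c'y$ with $c'>0$. The same argument applies for $y<0$. So, for $x_-\le x\le x_+-1$ and $0<|y|\le\pi$,
$$|D_\ell(w)|\le C\ell^p|y|^{-1}e^{-c'\ell|y|}.\tag{11}$$
This is summable in $\ell$. Thus $G_\ell$ converges off the real axis to an analytic function $G$, and
$$|G_\ell(w)|\le C|y|^{-p-2}\qquad\text{uniformly in }\ell.\tag{12}$$
All powers of the volume have disappeared. This is the cancellation of the hadron gas.

To return to $L$ we use an almost analytic extension, as in the Helffer–Sjöstrand formula [12]. Let $\chi$ be smooth, equal to a constant $\chi_0$ for $x\le-A-\frac12$, and zero for $x\ge x_+-1$. Let $\tau$ be smooth, equal to 1 for $|y|\le1$ and to 0 for $|y|\ge2$. For an integer $n\ge p+2$ set
$$\tilde\chi(w)=\chi(x)+\tau(y)\sum_{r=1}^n\chi^{(r)}(x)\frac{(iy)^r}{r!}.$$
With $\bar\partial=\frac12(\partial_x+i\partial_y)$, the function $\bar\partial\tilde\chi$ vanishes unless $x\in{\rm supp}\,\chi'$. For $|y|\le1$ it equals $\frac12\chi^{(n+1)}(x)(iy)^n/n!$.

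Apply Stokes' theorem to $G_\ell e^{-Nw}\tilde\chi\,dw$ on the region $x\ge x_-$, $|y|\le\pi$. The horizontal sides cancel by periodicity. The left side extracts the $N$th coefficient of Eq. (8), and the poles produce $\nu_{\ell,q}$. For every $N\ge N_0$ the result is
$$\chi_0L_{\ell,q}(N)=\int d\nu_{\ell,q}(x)\,\chi(x)e^{-Nx}-\frac1\pi\int dx\,dy\;G_\ell(w)e^{-Nw}\,\bar\partial\tilde\chi(w).\tag{13}$$
By Eq. (12), $G_\ell\,\bar\partial\tilde\chi$ is bounded uniformly in $\ell$, so the last integral converges as $\ell\to\infty$.

First take $\chi_0=0$ and $\chi=\varphi e^{Nx}$, with $\varphi$ a smooth test function. Equation (13) shows that $\int\varphi\,d\nu_{\ell,q}$ converges, with a bound involving finitely many derivatives of $\varphi$. All these measures are supported in $[-A,\infty)$ and $x_+$ is arbitrary, so $\nu_{\ell,q}$ tends to a distribution $\nu_q$.

Next take $\chi=1$ for $x\le E$, with $E>-A$. The last term of Eq. (13) is then at most a constant times $e^{-NE}$, uniformly in $\ell$ and $N$.

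Finally let $E<E'<E_q^{\rm th}$. For large $\ell$, only terms with $k=0$ lie below $E'$, so there $\nu_{\ell,q}$ counts the levels $\Delta_a$. Testing with $\varphi\ge0$, equal to 1 on $[-A,E]$ and supported below $E'$, shows that the number of levels below $E$ stays bounded. A limit of counting measures with locally bounded mass is again a counting measure. Hence, below threshold, the levels converge to a discrete set of energies $\Delta_\alpha$ with integer multiplicities. These limits are what one means on the lattice by the masses of stable static hadrons. Restoring the heavy quark spin, we call the multiplicities $g_\alpha/2$.

We have proved the following under (H1) and (H2).

**(a)** *For every $E>-A$ and every smooth cutoff $\chi$, equal to 1 up to $E$ and vanishing at large energy, there is a constant $C_\chi$ such that*
$$\Big|L_q(T)-\int d\nu_q(x)\,\chi(x)e^{-x/T}\Big|\le C_\chi e^{-E/T}\qquad(T\le1/N_0).\tag{14}$$

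**(b)** *For every $E<E_q^{\rm th}$, finitely many hadrons of flavor $q$ lie below $E$, and*
$$L_q(T)=\frac12\sum_{\Delta_\alpha<E}g_\alpha e^{-\Delta_\alpha/T}+O(e^{-E/T}).\tag{15}$$

Equation (15) is Eq. (14) with $\chi$ supported below $E'$. For $E\le-A$ it follows directly from (H2).

The derivation has one more consequence. Consider a sequence of theories with common constants in (H1) and (H2), along which each $L_q(N)$ converges. The series for $G$ then converges for $x<-A$. By Eq. (12) and Vitali's theorem, $G$ converges everywhere off the real axis. Dominated convergence in Eq. (13) gives the following.

**(c)** *The values $L_q(N)$ determine $\nu_q$, and do so continuously within such a family. In particular, if $L_q(N)\to n_qe^{-N\Delta}$ for each $N\ge N_0$, then $\nu_q\to n_q\delta_\Delta$.*

For the ordinary loop the threshold is $\Delta_0+m$, where $\Delta_0$ is the lightest static hadron mass and $m=\liminf_\ell\min_i\varepsilon_i$ is the mass gap. Equation (15) gives $e^{\Delta_0/T}L(T)\to g_0/2$ as $T\to0$, with the volume sent to infinity first. This is the condition on the static quark entropy imposed in Ref. [6]. Flavor resolution reaches much higher, since a heavy baryon need only lie below the threshold of its own sector. Renormalizing $L$ shifts all energies by one constant and affects none of these statements.

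*Results from the strong-coupling spectrum.*—We now prove (H1) and (H2) for SU(3) with Wilson quarks at small $\beta$ and $\kappa_f$. The cluster expansion is standard [13], but we spell out the estimates we need. We also allow real chemical potentials $\mu_f$, which replace $H$ by $H-\mu\cdot q$.

Call links and plaquettes *cells*, and say that two cells touch if they share a site. A cell touches at most $d$ cells, with $d$ an absolute constant. Let $\langle\cdot\rangle_0$ be the normalized Haar and Grassmann integral with weight $e^{-\sum\bar\psi\psi}$. The rest of the Boltzmann factor is a product $\prod_\sigma(1+f_\sigma)$ over cells, with the hopping terms assigned to links.

Define $\|F\|$ as the sum of the sup norms of the Grassmann coefficients of $F$. This norm is submultiplicative, and $|\langle F\rangle_0|\le\|F\|$. We have $\|f_\sigma\|\le\rho$, where $\rho\to0$ as $\beta$ and all $\kappa_fe^{|\mu_f|}$ tend to zero, uniformly in $\theta$, $\ell$ and $N$.

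The $f_\sigma$ are even, and $\langle\cdot\rangle_0$ factorizes over sets of cells that do not touch. The unnormalized partition function is therefore that of a gas of nontouching polymers. A polymer $\gamma$ is a connected set of cells, with weight $\langle\prod_{\sigma\in\gamma}f_\sigma\rangle_0$ of modulus at most $\rho^{|\gamma|}$.

At most $(ed)^n$ polymers of size $n$ contain a given cell. So, for any $\lambda\ge1$ and small enough $\rho$,
$$\sum_{\gamma'\text{ touching }\gamma}\big(\rho\,e^{1+\lambda}\big)^{|\gamma'|}\le|\gamma|.$$
This is the hypothesis of the Kotecký–Preiss theorem [14]. The theorem states that the partition function of any family of these polymers is nonzero, and that its logarithm is a sum of terms $\Phi(\mathcal C)$ over connected clusters $\mathcal C$ from the family. Each $\Phi(\mathcal C)$ depends only on the polymers in $\mathcal C$, and
$$\sum_{\mathcal C\text{ touching }\gamma}|\Phi(\mathcal C)|\,e^{\lambda|\mathcal C|}\le|\gamma|,\tag{16}$$
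where $|\mathcal C|$ is the total size of those polymers.

Take $N_0=4$ and $\ell_0=8$. A cluster with $|\mathcal C|<N/2$ does not wind around the time direction. A rescaling of the quark fields removes its dependence on $\theta$, $\mu$ and the antiperiodic boundary condition, so it contributes as it would for infinite time extent. Let $v_\ell$ be the sum of $\Phi$ over clusters on the infinite-time lattice whose earliest time is zero.

There are ten cells per site. By Eq. (16), the logarithm of the partition function differs from $Nv_\ell$ by at most $20N\ell^3e^{-\lambda N/2}$. Thus $-v_\ell$ is the vacuum energy, independently of $\mu$, and
$$\log Z_\ell(N,0)\le20N\ell^3e^{-\lambda N/2}.\tag{17}$$
This proves (H1) with $c=1/8$. It also shows that the gap is at least $\lambda/2$.

For (H2), let $P$ be the set of $N$ links of the loop. In the numerator of $L$, collect the polymers that touch $P$ into one set of cells $\Gamma$. Then
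$$L_\ell=\sum_\Gamma\Big\langle{\rm tr}\,\Omega\prod_{\sigma\in\Gamma}f_\sigma\Big\rangle_0\exp\Big[-\sum_{\mathcal C\text{ touching }\Gamma\cup P}\Phi(\mathcal C)\Big].\tag{18}$$
Since $\Gamma\cup P$ is connected, there are at most $K^{n+N}$ terms with $|\Gamma|=n$, where $K=4ed$. By Eq. (16), each is at most $3\rho^ne^{n+N}$ in modulus. For $e^2K\rho\le\frac12$ this gives $|L_\ell|\le6(eK)^N$.

Now compare the boxes $\ell$ and $\ell+1$. The terms with $n>\ell/8$ contribute at most $6(eK)^Ne^{-\ell/8}$ in each box. In the other terms, $\Gamma$ and all clusters with $|\mathcal C|\le\ell/8$ lie within distance $\ell/4$ of $P$, where the boxes coincide. The two exponents in Eq. (18) then differ by at most $2(n+N)e^{-\ell/8}$. Summing over $\Gamma$ gives
$$|L_{\ell+1}-L_\ell|\le24(e^2K)^Ne^{-\ell/8}.\tag{19}$$
This proves (H2). *Statements (a)–(c) therefore hold without assumptions for small $\beta$ and $\kappa_f$, with constants that are uniform in the couplings.*

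The uniformity lets us identify the hadrons. Write $\kappa_f=r_f\kappa$ with fixed $0<r_f\le1$, and let $\beta,\kappa\to0$. Fix a small $z>0$ and put $M=\log(z/2\kappa)$. Conditions (H1) and (H2) hold with common constants for $\mu_f=\pm M$, with any choice of signs.

With all signs positive, only forward temporal hopping survives in the limit, and the spatial sites decouple. This is the static limit of dense QCD [15]. Each $L_\ell$ is continuous in the coefficients of the action, and Eq. (19) is uniform. Hence
$$L(N,\theta)\to\frac{\int d\Omega\;{\rm tr}\,\Omega\,\prod_f\det(1+t_f\Omega)^2}{\int d\Omega\,\prod_f\det(1+t_f\Omega)^2},\qquad t_f=(zr_f)^Ne^{i\theta_f}.\tag{20}$$
With all signs negative, $\Omega\to\Omega^\dagger$ in the determinants and $\theta\to-\theta$.

Put $\omega={\rm tr}\,\Omega$. Then $\det(1+t\Omega)=1+t\omega+t^2\bar\omega+t^3$, and $\int\omega\bar\omega=\int\omega^3=1$. In Eq. (20), the coefficient of $t_f^2$ is $\int\omega(\omega^2+2\bar\omega)=3$. The coefficient of $t_ft_{f'}$ with $f\ne f'$ is $4\int\omega^3=4$. For antiquarks of a single flavor the ratio is
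$$\frac{2t+3t^4}{1+4t^3+t^6}=2t-5t^4+\dots.\tag{21}$$

Let $|q|=\sum_f|q_f|$, and let $e_f$ denote one quark of flavor $f$. In the sectors just considered, the chemical potential lowers every $E_j$ by $M|q|$. We apply (c) and undo this shift. With energies measured from
$$\Delta_q^{(0)}=\sum_f|q_f|\log\frac1{2\kappa_f},$$
the distribution $\nu_q$ tends to $n_q\delta_0$, with the following weights.

| $q$ | $-e_f$ | $2e_f$ | $e_f+e_{f'}$ | $-4e_f$ |
|---|---|---|---|---|
| $n_q$ | $2$ | $3$ | $4$ | $-5$ |

It remains to show that the first three lie below threshold. Apply Eq. (4) with the signs of the $\mu_f$ matched to those of the state. At zero chemical potential this gives
$$\Delta_a\ge M|q_a|-A,\qquad\varepsilon_i\ge M|q_i|.$$
By Gauss's law, the total quark number is $-1$ modulo 3 for $a$, and $0$ modulo 3 for $i$. So $|q_a|\ge1$, and either $q_i=0$ or $|q_i|\ge2$.

Consider a term with $k\ge1$ in a sector with $|q|\le2$. If it contains a neutral state $i$, then $E_j\ge M|q|-A+\lambda/2$. Otherwise $E_j\ge3M-A$. As the couplings vanish, $M\to\infty$, and at $\mu=0$ we may also let $\lambda\to\infty$. Since $\Delta_q^{(0)}-M|q|$ is constant, $E_q^{\rm th}-\Delta_q^{(0)}\to\infty$.

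Below threshold the multiplicities are positive integers, so the convergence of $\nu_q$ fixes their total exactly. *For any $R>0$ and small enough couplings, each of the first three sectors has exactly $n_q$ levels below $\Delta_q^{(0)}+R$, counted with multiplicity, and*
$$L_q(T)=\sum_{\alpha=1}^{n_q}e^{-\Delta_\alpha/T}+O\big(e^{-(\Delta_q^{(0)}+R)/T}\big).\tag{22}$$
*The differences $\Delta_\alpha-\Delta_q^{(0)}$ tend to zero with the couplings.* For three flavors, including the heavy spin, these are 12 mesons and 42 baryons, the lowest-lying states used in Ref. [2].

The weight $-5$ proves that $\nu_q$ need not be positive, so the restriction on $E$ in Eq. (15) cannot be dropped. It has a simple interpretation. A free static meson and an antibaryon on the same site have eight spin states, of which the Pauli principle leaves three.

*Estimates from pion scattering.*—For physical, isospin-symmetric QCD we assume (H1) and (H2). In this section we also use ordinary scattering theory, with complete two-hadron states and no resonance exactly at threshold. The results here depend on these additional assumptions.

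The gap is $m=m_\pi$. Below $\Delta_0+2m_\pi$, only $k=0$ and $k=1$ occur in Eq. (7). The terms with $k=0$ are the interacting levels. Those with $k=1$ subtract the levels of a static meson and a free pion. This difference of level densities is given by the Beth–Uhlenbeck formula [16]. In this range, therefore,
$$\frac{d\nu}{dE}=\frac12\sum_{\rm stable}g_\alpha\,\delta(E-\Delta_\alpha)+\frac1{2\pi i}\frac{d}{dE}\log\det S(E),\tag{23}$$
where the scattering matrix $S$ acts on the light degrees of freedom. Equation (14) bounds everything omitted. Only for a narrow resonance does the second term reduce to a term of Eq. (1).

The lightest static mesons have light spin $\frac12$ and isospin $\frac12$. Near threshold, pion scattering on them is $s$-wave, with $S_I=e^{2ia_Ik+O(k^3)}$. Here $k$ is the pion momentum, $a_I$ the scattering length and $I=\frac12,\frac32$. Each channel contributes
$$\frac{a_I}{\pi}\int_0^\infty dk\,e^{-(\Delta_0+\sqrt{k^2+m_\pi^2})/T}=\frac{a_I}{\pi}\,m_\pi K_1(m_\pi/T)\,e^{-\Delta_0/T},$$
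and there are $2(2I+1)$ channels for each $I$. The only other known hadron below threshold is the strange meson, with $\Delta_s-\Delta_0\approx84$ MeV [4]. Hence
$$L(T)=4e^{-\Delta_0/T}\Big[1+\frac{a_{1/2}+2a_{3/2}}{\pi}\,m_\pi K_1(m_\pi/T)\Big]+2e^{-\Delta_s/T}+O\big(T^{3/2}e^{-(\Delta_0+m_\pi)/T}\big).\tag{24}$$

At leading chiral order [17],
$$a_{1/2}=\frac{m_\pi}{4\pi F_\pi^2},\qquad a_{3/2}=-\frac{m_\pi}{8\pi F_\pi^2},\qquad F_\pi\approx92\ {\rm MeV}.$$
The combination in Eq. (24) vanishes at this order. Chiral symmetry thus suppresses the first correction to Eq. (1).

The cancellation does not occur within a flavor sector. Take $(q_u,q_d,q_s)=(1,-2,0)$, the flavor of a tetraquark made of the heavy quark and $u\bar d\bar d$. Only $I=\frac32$ contributes at threshold. If the sector has no bound state, then as $T\to0$
$$L_q(T)\simeq\frac{2a_{3/2}}{\pi}\,m_\pi K_1(m_\pi/T)\,e^{-\Delta_0/T}\simeq-\frac{m_\pi^2}{4\pi^2F_\pi^2}\,K_1(m_\pi/T)\,e^{-\Delta_0/T},\tag{25}$$
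where the last form holds at leading chiral order. This is negative, which no choice of states in Eq. (1) can reproduce. A tetraquark below threshold would instead make $L_q$ positive at low $T$, by Eq. (15).

*Final comments.*—In a massive phase, interactions do not alter the Boltzmann weight of any hadron below threshold in the Polyakov loop. Their thermal effects begin at threshold, where the positive sum is replaced by the signed distribution $\nu_q$.

The derivation of (a)–(c) uses only a ratio of traces and the two bounds. It therefore applies to other representations and to correlators at fixed separation, whenever these satisfy (H2). It also applies to a continuum theory that obeys the bounds for real $N$. One treats each sequence $N\in s+\mathbb Z$, $0\le s<1$, separately. The constants are uniform in $s$, and $\nu_{\ell,q}$ does not depend on it.

We have not evaluated the error constants for physical quark masses, so the results do not decide why Eq. (1) fails above 140 MeV. They do give a test for stable exotic hadrons of the kind raised in Ref. [2], through the sign of $L_q$ at low temperature. The required Fourier projection at imaginary chemical potential is already in use for the pressure [18].
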